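\documentclass[oneside,12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\hM}{\widehat{\mathcal{M}}}
\newcommand{\hN}{\widehat{\mathcal{N}}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pl}{\partial}
\newcommand{\vp}{\varphi}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Det}{\operatorname{Det}}
\newcommand{\Volg}{\mathrm{Vol}_\g}
\newcommand{\Volh}{\mathrm{Vol}_\h}
\newcommand{\dVolg}{\mathrm{dVol}_\g}
\newcommand{\dVolh}{\mathrm{dVol}_\h}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\step}[1]{\bigskip\noindent\emph{#1}\par\nopagebreak\smallskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

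\begin{document}

\title{Reshetnyak rigidity for Riemannian manifolds\\ via the Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the rigidity theorem of Kupferman, Maor and Shachar: if the differentials of maps between compact oriented Riemannian manifolds of equal dimension approach the orientation-preserving isometries in $L^p$, then a subsequence converges in $W^{1,p}$ to a smooth isometric immersion.
First, we deduce from Stokes' theorem that composition with a Sobolev map commutes with the Laplacians, up to an error bounded by the mean distortion of the map.
Second, we observe that this relation involves no derivatives of the map, and therefore passes to pointwise limits.
Smoothness of the limit, its isometry property and strong convergence then follow in a few lines each.
The proof covers all $1\le p<\infty$ at once, allows both manifolds to have a boundary, and includes the criteria for the limit to be a global isometry.
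\end{abstract}

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction and main results}

The study of rigidity goes back to Liouville's work of 1850 on conformal maps \cite{Lio50}. A $C^1$ map on a connected open subset of $\R^d$, whose derivative is a rotation at every point, is a rigid motion.
Reshetnyak strengthened this statement in two ways. The first concerns regularity \cite{Res67a}: the map need only be Lipschitz, because the Piola identity $\operatorname{div}\operatorname{cof}df=0$ forces its components to be harmonic.
The second concerns stability \cite{Res67b}, and is nowadays stated as follows:

\begin{quote}
\emph{On a bounded, connected Lipschitz domain $\Omega\subset\R^d$, consider maps $f_n\in W^{1,p}(\Omega;\R^d)$, $1\le p<\infty$, of zero mean. If $\dist(df_n,\SO(d))\to0$ in $L^p$, then some subsequence tends to a rigid motion in $W^{1,p}$.}
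\end{quote}

Motivated by non-Euclidean elasticity, Kupferman, Maor and Shachar \cite{KMS19} carried both results over to Riemannian manifolds. The purpose of this paper is to give a simpler proof of their main theorem.

\subsection{Liouville's theorem and the Laplacian}

We work with two compact, connected, oriented Riemannian manifolds $(\M,\g)$ and $(\N,\h)$ of dimension $d$, with smooth metrics and possibly with $C^1$ boundary.
That is, $\M$ and $\N$ are compact $C^1$ domains in smooth oriented Riemannian manifolds $\hM$ and $\hN$ without boundary. (A smooth manifold with boundary takes this form once a collar is attached.)
Their interiors are denoted by $\M^\circ$ and $\N^\circ$. A map on $\M$ is smooth if it is smooth in $\M^\circ$ and all its derivatives extend continuously to $\M$.

We fix a smooth isometric embedding $\iota:\hN\to\R^D$. As usual, $f\in W^{1,p}(\M;\N)$ means that $\iota\circ f\in W^{1,p}(\M;\R^D)$, and convergence is defined accordingly.
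The \emph{distortion} of $f$ is the function
\[
e_f(x)=\dist\bigl(df_x,\SO(\g_x,\h_{f(x)})\bigr).
\]
Here $\SO(\g_x,\h_y)$ is the set of orientation-preserving linear isometries $T_x\M\to T_y\N$, and linear maps carry the Hilbert--Schmidt norm. Isometries have norm $\sqrt d$, so
\begin{equation}
\label{eq:gradient_bound}
|d(\iota\circ f)|=|df|\le\sqrt d+e_f .
\end{equation}

A smooth local isometry $f$ commutes with the Laplace--Beltrami operators $\Delta=\operatorname{div}\operatorname{grad}$, in the sense that
\begin{equation}
\label{eq:commute}
\Delta_\g(u\circ f)=(\Delta_\h u)\circ f\qquad\text{for every } u\in C^\infty(\hN).
\end{equation}
Our proof rests on the fact that this identity is stable.

\begin{theorem}[Commutation estimate]
\label{thm:commutation}
For every $u\in C^\infty(\hN)$ and $\vp\in C_c^\infty(\M^\circ)$ there is a constant $C$ such that all $f\in W^{1,1}(\M;\N)$ satisfy
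\begin{equation}
\label{eq:commutation}
\left|\int_\M\Bigl[(u\circ f)\,\Delta_\g\vp-\vp\,(\Delta_\h u)\circ f\Bigr]\,\dVolg\right|\le C\int_\M e_f\,\dVolg .
\end{equation}
\end{theorem}

The left-hand side of \eqref{eq:commutation} contains no derivative of $f$. It is therefore continuous under convergence almost everywhere.

\subsection{Reshetnyak's theorem for Riemannian manifolds}

From Theorem~\ref{thm:commutation} we derive the main theorem of \cite{KMS19} (Theorem~3 there, Theorem~1.4 in the arXiv version).

\begin{theorem}[Kupferman--Maor--Shachar]
\label{thm:main}
Suppose that $1\le p<\infty$, and that $f_n\in W^{1,p}(\M;\N)$ satisfy $e_{f_n}\to0$ in $L^p(\M)$. Then:
\begin{enumerate}
\item[(a)] A subsequence of $f_n$ converges strongly in $W^{1,p}(\M;\N)$ to a smooth, orientation-preserving isometric immersion $f:\M\to\N$.
\item[(b)] If, in addition, $f_n(\pl\M)\subset\pl\N$ in the sense of traces and $\Volg\M=\Volh\N$, then $f$ is an isometry of $\M$ onto $\N$.
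\item[(c)] Both hypotheses of (b) are satisfied when the $f_n$ are diffeomorphisms.
\end{enumerate}
\end{theorem}

The Riemannian version of Liouville's theorem is an ingredient of the proof in \cite{KMS19}. Here it is the special case of a constant sequence.

\begin{corollary}
A map $f\in W^{1,1}(\M;\N)$ with $e_f=0$ a.e.\ agrees a.e.\ with a smooth isometric immersion.
\end{corollary}

\paragraph{Sketch of proof}
Pullback commutes with the exterior derivative, and pullback by a rotation commutes with the Hodge star. Since the Laplacian is built from these two operations, Theorem~\ref{thm:commutation} comes down to Stokes' theorem, applied to a Lipschitz truncation of $\iota\circ f$.

By Rellich's theorem, a subsequence of $f_n$ converges a.e., and by Theorem~\ref{thm:commutation} its limit $f$ satisfies \eqref{eq:commute}. We use this identity twice.
Taking for $u$ the components of $\iota$ shows that $F=\iota\circ f$ solves an equation $\Delta_\g F=H(F)$ with $H$ smooth, so $f$ is smooth.
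Comparing $u$ with $u^2$ shows that $df$ is an isometry.
In particular, no norm is lost in the weak limit of the differentials, and they converge strongly.

\paragraph{Earlier proofs}
The proof in \cite{KMS19} adapts the Young measure argument of James and Kinderlehrer \cite{JK89}. For $p>d$, it localizes in the target and identifies the limit through the weak continuity of determinants and cofactors. Smoothness comes from a Riemannian Piola identity and the regularity theorem for continuous weakly harmonic maps, and strong convergence from a second Young measure. The case $p\le d$ is reduced to $p>d$ by truncating and projecting back onto $\N$.

Later approaches are quantitative, and assume $p>1$ and a target without boundary. Conti, Dolzmann and M\"uller combine truncation and the Piola identity with the harmonic map heat flow \cite{CDM24}, or with local harmonic replacement and singular integrals \cite{CDM26}. They obtain linear estimates, which our argument does not give.
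Ba\c{s}tu\u{g} \cite{Bas26a,Bas26b} proves the codimension-one analogue of the compactness statement, without smoothness of the limit, from the rigidity estimate of Friesecke, James and M\"uller \cite{FJM02}.

The present proof uses no Young measures, weak continuity of minors, harmonic map theory or Euclidean rigidity theorem. It needs no charts on $\N$ and no projection of truncated maps onto $\N$, and it does not distinguish between values of $p$. Its analytic input is the textbook material listed in Appendix~\ref{app:facts}.

\paragraph{Sources of the argument}
Lipschitz truncation is due to Liu \cite{Liu77} and to Acerbi and Fusco \cite{AF84}. Its combination with the Piola identity, to show that maps of small distortion are almost harmonic, comes from \cite{FJM02}; see \cite{LP11} for a curved domain and a flat target. The closest predecessors of Theorem~\ref{thm:commutation} are the Piola identity of \cite{KMS19} and the approximate harmonic map equation of \cite{CDM24,CDM26}, both of which have terms nonlinear in $df$.
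That smooth maps satisfying \eqref{eq:commute} are Riemannian submersions, and hence local isometries in equal dimension, is classical \cite{Wat73}, \cite[Chapter~II]{Hel84}. Invariance of the Laplacian was used to prove regularity of isometries in \cite{Tay06,CL16}.
For part (b) we follow the trace and volume argument of \cite{KMS19}.
What we have not found in the literature is the derivative-free estimate \eqref{eq:commutation}, and its use as the single source of both compactness and regularity.

\paragraph{The role of orientation}
Orientation is needed only for \eqref{eq:algebra} below, since a reflection anticommutes with the Hodge star. It cannot be dispensed with: the fold $x\mapsto|x|$ has an isometric derivative a.e., but its Laplacian is $2\delta_0$.

\paragraph{Structure of this paper}
Theorem~\ref{thm:commutation} is proved in Section~\ref{sec:commutation}, and Theorem~\ref{thm:main} in Section~\ref{sec:rigidity}. The labels (A1)--(A5) refer to the standard facts stated in Appendix~\ref{app:facts}.

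%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The commutation estimate for Riemannian manifolds}
\label{sec:commutation}

\subsection{Lipschitz truncation}

We need truncation only on a Euclidean ball, and only for vector-valued maps. The lemma is well known (compare \cite[Proposition~A.1]{FJM02}); we include its proof.

\begin{lemma}
\label{lem:truncation}
Let $B\subset\R^d$ be an open ball, and let $F\in W^{1,1}(B;\R^D)$ satisfy $|dF|\le K(1+e)$, where $K>0$ is a constant and $0\le e\in L^1(B)$. Then there are a measurable set $S\subset B$ and a $CK$-Lipschitz map $G:B\to\R^D$ such that
\[
G=F\ \text{ and }\ dG=dF\ \text{ a.e.\ on }S,\qquad |B\setminus S|\le C\int_B e,
\]
where $C$ depends only on $d$ and $D$.
\end{lemma}

\begin{proof}
Extend $e$ by zero. For a.e.\ $x\in B$,
\begin{equation}
\label{eq:segment}
|F(z)-F(x)|\le|z-x|\int_0^1|dF|\bigl(x+t(z-x)\bigr)\,dt\qquad\text{for a.e. }z\in B,
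\end{equation}
as is seen by smooth approximation. Let $S$ be the set of $x\in B$ for which \eqref{eq:segment} holds and the mean of $e$ over every ball $B_r(x)$ is at most $1$. The maximal inequality (A3) gives the bound on $|B\setminus S|$. For $x\in S$ and $r>0$, integrating \eqref{eq:segment} yields
\[
\int_{B\cap B_r(x)}|F(z)-F(x)|\,dz\le r\int_0^1t^{-d}\int_{B\cap B_{tr}(x)}|dF|\,dz\,dt\le 2Kr\,|B_r|.
\]
Now let $x,y\in S$ and $r=|x-y|>0$. The set $B\cap B_r(y)$ lies in $B_{2r}(x)$ and contains a ball of diameter $r$. Averaging $|F(x)-F(y)|\le|F(z)-F(x)|+|F(z)-F(y)|$ over $z$ in this set gives $|F(x)-F(y)|\le CKr$. Let $G$ be a Lipschitz extension of $F|_S$, as in (A3). Then $dG=dF$ a.e.\ on $S$ by (A1).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:commutation}}

Write $\star$ for the Hodge star of either manifold, so that $d\star du=\Delta_\h u\,\dVolh$. For a linear map $A:T_x\M\to T_y\N$, define $\Det A$ by $A^*\dVolh=\Det A\,\dVolg$.
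If $|A|\le L$ and $\xi\in T_y^*\N$, then
\begin{equation}
\label{eq:algebra}
\begin{split}
|{\star(A^*\xi)}-A^*(\star\xi)|&\le C_L\,|\xi|\,\dist(A,\SO(\g_x,\h_y)),\\
|1-\Det A|&\le C_L\,\dist(A,\SO(\g_x,\h_y)).
\end{split}
\end{equation}
Indeed, in oriented orthonormal bases, the expressions on the left are fixed polynomials in $A$ that vanish on $\SO(d)$, and polynomials are Lipschitz on bounded sets.

By a partition of unity, we may assume that $\vp$ is supported in a coordinate ball $B$ whose closure lies within a chart of $\M^\circ$. On $B$, the metric $\g$ is comparable to the Euclidean one. In what follows, $C$ denotes constants independent of $f$.

By \eqref{eq:gradient_bound}, Lemma~\ref{lem:truncation} applies to $F=\iota\circ f$ with $e=e_f$; let $S$ and $G$ be the resulting set and map. The values of $G$ need not lie on $\iota(\N)$. We therefore extend the form that we wish to pull back: by (A2), there is a smooth, compactly supported $(d-1)$-form $\omega$ on $\R^D$ with $\iota^*\omega=\star du$ near $\N$. Consider the two $d$-forms on $B$,
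\begin{align*}
\alpha&=d\vp\wedge\star d(u\circ f)+\vp\,\bigl((\Delta_\h u)\circ f\bigr)\,\dVolg,\\
\beta&=d\vp\wedge G^*\omega+\vp\,G^*d\omega .
\end{align*}
Since $d\vp\wedge\star d(u\circ f)=\langle d\vp,d(u\circ f)\rangle\,\dVolg$, an integration by parts shows that the left-hand side of \eqref{eq:commutation} is $|\int_B\alpha|$.
On the other hand,
\begin{equation}
\label{eq:stokes}
\int_B\beta=0 .
\end{equation}
For smooth $G$ this is Stokes' theorem, because $\beta=d(\vp\,G^*\omega)$. For Lipschitz $G$ it follows by mollification and dominated convergence.

It remains to compare $\alpha$ with $\beta$. Almost everywhere on $S$, we have $|df|=|dG|\le C$, $G^*\omega=f^*(\star du)$ and $G^*d\omega=f^*(\Delta_\h u\,\dVolh)$. Hence
\[
\alpha-\beta=d\vp\wedge\bigl(\star f^*du-f^*(\star du)\bigr)+\vp\,\bigl((\Delta_\h u)\circ f\bigr)(1-\Det df)\,\dVolg ,
\]
and $|\alpha-\beta|\le Ce_f$ there, by \eqref{eq:algebra}. On $B\setminus S$, we have $|\beta|\le C$ because $G$ is $C$-Lipschitz, and $|\alpha|\le C(1+e_f)$ by \eqref{eq:gradient_bound}. Therefore
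\[
\left|\int_B\alpha\right|=\left|\int_B(\alpha-\beta)\right|\le C\int_Be_f\,\dVolg+C\,|B\setminus S|\le C\int_\M e_f\,\dVolg .
\]
This proves the theorem.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Reshetnyak's rigidity theorem for manifolds}
\label{sec:rigidity}

\subsection{Local isometries near the boundary}

The following observation lets us carry out all the analysis in the interior.

\begin{lemma}
\label{lem:boundary}
A smooth map $f:\M^\circ\to\N$ with $f^*\h=\g$ takes values in $\N^\circ$, and extends to a smooth isometric immersion $\M\to\N$.
\end{lemma}

\begin{proof}
As a map into $\hN$, $f$ is a local diffeomorphism. Its image is thus open in $\hN$, and so lies in $\N^\circ$.
Local isometries preserve the Levi-Civita connection, so $F=\iota\circ f$ satisfies $\nabla^kF=f^*(\nabla^k\iota)$, and $|\nabla^kF|\le\max_\N|\nabla^k\iota|$ for every $k$.
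By induction on the order, all partial derivatives of $F$ are bounded in a small chart of $\hM$ around any point of $\pl\M$.
In such a chart, $\M^\circ$ is the region below a Lipschitz graph, on which functions with bounded gradient are Lipschitz. Hence all derivatives of $F$ extend continuously to $\M$. The relations $F\in\iota(\N)$ and $f^*\h=\g$ persist by continuity.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Part (a) is proved in Steps I--III, part (b) in Step IV, and part (c) in Step V. We write $F_n=\iota\circ f_n$ and $e_n=e_{f_n}$, and do not relabel subsequences.

\step{Step I: A subsequence of $f_n$ converges almost everywhere}

The maps $F_n$ are uniformly bounded, and by \eqref{eq:gradient_bound} they are bounded in $W^{1,1}$. By Rellich's theorem (A4), we may assume that $F_n\to F$ a.e., and hence in $L^p$. We may also assume that $e_n\to0$ a.e.

Let $A_n=dF_n/\max\{1,|dF_n|/\sqrt d\}$. By \eqref{eq:gradient_bound},
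\begin{equation}
\label{eq:split}
|A_n|\le\sqrt d\qquad\text{and}\qquad|dF_n-A_n|\le e_n .
\end{equation}
Thus $A_n\to dF$ as distributions in $\M^\circ$. Since the $A_n$ are uniformly bounded, it follows that $dF\in L^\infty$ and that
\begin{equation}
\label{eq:weak}
A_n\rightharpoonup dF\qquad\text{in }L^2 .
\end{equation}
In particular, $F$ has a locally Lipschitz representative on $\M^\circ$. Its values lie in the closed set $\iota(\N)$, so $F=\iota\circ f$ for a map $f:\M^\circ\to\N$, and $f_n\to f$ a.e.

\step{Step II: $f$ is a smooth isometric immersion}

Apply Theorem~\ref{thm:commutation} to $f_n$ and let $n\to\infty$. By dominated convergence,
\begin{equation}
\label{eq:limit}
\Delta_\g(u\circ f)=(\Delta_\h u)\circ f\qquad\text{for every }u\in C^\infty(\hN),
\end{equation}
in the sense of distributions in $\M^\circ$.

By (A2), there is a smooth $H:\R^D\to\R^D$ with $H\circ\iota=\Delta_\h\iota$ on $\N$. Applied to the components of $\iota$, \eqref{eq:limit} reads
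\[
\Delta_\g F=H\circ F .
\]
If $F\in C^{k,1/2}_\loc$, then $H\circ F\in C^{k,1/2}_\loc$, and so $F\in C^{k+2,1/2}_\loc$ by (A5). Starting from $k=0$, we conclude that $f$ is smooth in $\M^\circ$.

Next, the Laplacian determines the metric through $2|dv|^2=\Delta(v^2)-2v\Delta v$. Using \eqref{eq:limit} for $u$ and for $u^2$, we obtain
\[
2\,|d(u\circ f)|^2=\bigl(\Delta_\h(u^2)-2u\,\Delta_\h u\bigr)\circ f=2\,|du|^2\circ f .
\]
Every covector at $f(x)$ is the differential of some $u$, so the transpose of $df_x$ preserves norms. As the dimensions are equal, $df_x$ is a linear isometry. By Lemma~\ref{lem:boundary}, $f$ extends to a smooth isometric immersion $\M\to\N$ with $f(\M^\circ)\subset\N^\circ$.

\step{Step III: The convergence is strong}

By Step II, $|dF|=\sqrt d\ge|A_n|$. Hence \eqref{eq:weak} gives
\[
\int_\M|A_n-dF|^2\,\dVolg\le2\int_\M\bigl(|dF|^2-\langle A_n,dF\rangle\bigr)\,\dVolg\to0 .
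\]
Being uniformly bounded, the $A_n$ converge to $dF$ in $L^p$ as well. By \eqref{eq:split}, so do the $dF_n$, which means that $f_n\to f$ in $W^{1,p}(\M;\N)$.
Along a further subsequence $df_n\to df$ a.e. Since $e_n\to0$ a.e., $\Det df=\lim\Det df_n=1$, and $f$ preserves orientation.

\step{Step IV: Under the hypotheses of (b), $f$ is an isometry}

Assume that $f_n(\pl\M)\subset\pl\N$. The traces of $F_n$ converge to $F|_{\pl\M}$ in $L^1(\pl\M)$, by (A4). Since $\pl\N$ is closed and $f$ is continuous, $f(\pl\M)\subset\pl\N$.
The preimage of a compact subset of $\N^\circ$ is therefore a compact subset of $\M^\circ$. Thus $f:\M^\circ\to\N^\circ$ is a proper local diffeomorphism into a connected manifold, and hence a covering with a finite number $m\ge1$ of sheets. As it is a local isometry,
\begin{equation}
\label{eq:sheets}
\Volg\M=m\,\Volh\N .
\end{equation}
If the volumes are equal, then $m=1$, and $f:\M^\circ\to\N^\circ$ is an isometry. By Lemma~\ref{lem:boundary}, with the two manifolds interchanged, its inverse extends smoothly to $\N$. By continuity, this extension is the inverse of $f:\M\to\N$.

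\step{Step V: Diffeomorphisms satisfy the hypotheses of (b)}

If the $f_n$ are diffeomorphisms, then $f_n(\pl\M)=\pl\N$, so \eqref{eq:sheets} holds and $\Volg\M\ge\Volh\N$. Conversely, $\Det df_n\to1$ a.e., so by Fatou's lemma and a change of variables,
\[
\Volg\M\le\liminf_{n\to\infty}\int_\M|\Det df_n|\,\dVolg=\Volh\N .
\]
This completes the proof of Theorem~\ref{thm:main}.\qed

\bigskip
We end with two comments on the proof.
\begin{enumerate}
\item The boundaries enter only through Lemma~\ref{lem:boundary}, (A4), and the facts that they are null sets and that $\N^\circ$ is connected. The proof therefore applies unchanged to Lipschitz boundaries.
\item For smooth $f$ and $G=\iota\circ f$, identity \eqref{eq:stokes} is the Piola identity of \cite{KMS19} tested against the vector field $\vp\,(\operatorname{grad}u)\circ f$. For such fields, the term that is nonlinear in $df$ and has no derivative on $\vp$ collapses to $\vp\,\Det df\,(\Delta_\h u)\circ f$, and $\Det df$ is close to $1$. This is why the limiting equation has no gradient term, and why it can be obtained before strong convergence is known.
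\end{enumerate}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{Sobolev maps and other standard facts}
\label{app:facts}

\begin{enumerate}
\item[(A1)] \emph{Weak derivatives.} Sobolev maps obey the chain rule under composition with smooth maps of bounded derivative, and two Sobolev maps have the same derivative a.e.\ on the set where they agree \cite[Chapter~4]{EG15}. For $f\in W^{1,1}(\M;\N)$, the chain rule applied to a retraction onto $\iota(\hN)$ shows that $d(\iota\circ f)=d\iota\circ df$ for a linear map $df_x:T_x\M\to T_{f(x)}\N$, defined for a.e.\ $x$. Moreover, $d(u\circ f)=du\circ df$ for $u\in C^\infty(\hN)$.

\item[(A2)] \emph{Extension of forms.} Every smooth form or function on $\hN$ agrees near $\N$ with $\iota^*\omega$, for some smooth, compactly supported $\omega$ on $\R^D$. To obtain $\omega$, pull back by the retraction of a tubular neighborhood of $\iota(\hN)$, and multiply by a cutoff function equal to $1$ near $\iota(\N)$.

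\item[(A3)] \emph{Maximal inequality and Lipschitz extension.} If $0\le e\in L^1(\R^d)$, the set of $x$ for which the mean of $e$ over some ball $B_r(x)$ exceeds $1$ has measure at most $5^d\int e$ \cite[Chapter~I]{Ste70}. An $L$-Lipschitz map from a subset of $\R^d$ to $\R^D$ has a $\sqrt D\,L$-Lipschitz extension to $\R^d$ \cite[Chapter~3]{EG15}.

\item[(A4)] \emph{Compactness and traces.} The inclusion $W^{1,1}(\M)\to L^1(\M)$ is compact, and the trace operator $W^{1,1}(\M)\to L^1(\pl\M)$ is bounded \cite[Chapter~4]{EG15}.

\item[(A5)] \emph{Interior regularity.} If $v\in W^{1,2}_\loc(\M^\circ)$ and $\Delta_\g v\in C^{k,1/2}_\loc(\M^\circ)$ for some $k\ge0$, then $v\in C^{k+2,1/2}_\loc(\M^\circ)$ \cite[Theorems~8.8 and~9.19]{GT01}.
\end{enumerate}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
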